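\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}

\title[Exact Asymptotics and Optimal Transport]{Exact Asymptotics, Edgeworth Expansions and Optimal Transport for Multidimensional Functionals of Gaussian Fields}
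\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first-order behaviour of the normal approximation of vectors of once differentiable Gaussian functionals, assuming only that the Malliavin--Stein discrepancy $\Delta$ tends to zero. We remove the joint normality hypothesis of Nourdin--Peccati and Campese, identify all possible limits, and give a necessary and sufficient condition for the one-term Edgeworth expansion. Test functions may be arbitrary Borel functions of at most quartic growth, and we characterize the classes on which the expansion is uniform. We also expand the optimal transport map, with a remainder $\Delta/\sqrt{\log(1/\Delta)}$ that cannot be improved. In total variation the expansion can fail even under joint normality, but it holds under a tightness condition on chaos expansions.
\end{abstract}

\maketitle

\section{Introduction}

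Consider centered $\R^d$-valued functionals $F_n$ of an isonormal Gaussian process $X$, and centered Gaussian vectors $Z_n$ with the same covariances. The Malliavin--Stein method \cite{NP09a,NPR10} controls the distance between their laws by
\[
\Delta_\Gamma(F_n)=\Big(\sum_{i,j=1}^d\Var\Gamma_{ij}(F_n)\Big)^{1/2},\qquad
\Gamma_{ij}(F)=\langle DF_j,-DL^{-1}F_i\rangle_{\mathfrak H}.
\]
Bounds of this order are available in the convex distance \cite{NPY22} and in the quadratic Wasserstein distance \cite{LNP15}.

Exact asymptotics were first found by Nourdin and Peccati \cite{NP09b}, for distribution functions in dimension one. Campese \cite[Theorems 3.2, 3.4 and 3.7]{Cam13} treated all dimensions and fluctuating covariances. Write $\widetilde\Gamma_{ij}$ for the standardized version of $\Gamma_{ij}$. He assumes that $\Delta_\Gamma(F_n)\to0$ and that, for each entry of leading order, the pair $(F_n,\widetilde\Gamma_{ij}(F_n))$ is \emph{asymptotically close to normal} (ACN). This means that its Fortet--Mourier distance to the Gaussian law with the same mean and covariance tends to zero. His conclusion is that
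\begin{equation}\label{eq:campese}
\E g(F_n)=\E g(Z_n)+\frac16\sum_{i,j,k=1}^d\E[F_{i,n}F_{j,n}F_{k,n}]\,\E\partial_{ijk}g(Z_n)+o(\Delta_\Gamma(F_n))
\end{equation}
for each fixed $g$ with three bounded derivatives.

Later progress has relied on additional structure. On a fixed Wiener chaos, optimal rates were obtained in \cite{BBNP12,NP15,ENP25} for $d=1$ and in \cite{Che24,CCL26} for vectors. Expansions of any order for scalar polynomial functionals are proved in \cite{MPS25,Man26}. Tudor and Yoshida \cite{TY19} express the correction term through the joint limit of $F_n$ and the rescaled matrix $\Gamma(F_n)$. They reach irregular test functions by Fourier methods, using bounds on higher Malliavin derivatives.

Here we return to the general setting of \cite{Cam13} and ask only for one derivative and a square-integrable $\Gamma$. The covariances are arbitrary invertible matrices, and the discrepancy $\Delta$ is computed after standardization. It is comparable to $\Delta_\Gamma$ when the covariances are bounded and do not degenerate.

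Our main result, Theorem \ref{thm:limit}, gives exact asymptotics without the ACN hypothesis. Along subsequences, the error divided by $\Delta$ converges to a measure with density $h$ with respect to the Gaussian law. The function $h$ is explicit, and its possible values form exactly an ellipsoid in $L^2$. The convergence holds for every Borel test function of at most quartic growth. It is uniform on precompact classes, such as convex sets or Lipschitz functions. Neither the growth condition nor precompactness can be relaxed.

Theorem \ref{thm:iff} then gives a necessary and sufficient condition for \eqref{eq:campese}. The condition involves only one-dimensional projections and is strictly weaker than ACN.

We also obtain a non-asymptotic expansion of the Brenier map, with the optimal remainder $\Delta/\sqrt{\log(1/\Delta)}$ (Theorem \ref{thm:uniform}). It yields exact constants in Wasserstein distances. For instance, under Campese's hypothesis and with identity covariance,
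\[
W_2(F_n,Z_n)=\Big(\frac1{18}\sum_{i,j,k=1}^d\E[F_{i,n}F_{j,n}F_{k,n}]^2\Big)^{1/2}+o(\Delta_\Gamma(F_n)).
\]
For independent sums, such constants go back to Rio \cite{Rio11} in dimension one; see \cite{Bon24} for multidimensional upper bounds.

It is natural to hope that ACN also gives \eqref{eq:campese} in total variation. We show that it does not. Theorem \ref{thm:tv} gives a sufficient condition, which requires no further differentiability. We do not claim that this condition is necessary, and we do not track the dependence of constants on $d$.

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:main} contains the main results. Total variation is treated in Section \ref{sec:tv}. Section \ref{sec:ex} presents the examples that prove sharpness, and an application to the Breuer--Major theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N$ is a standard Gaussian vector in $\R^d$ with law $\gamma$, and $\gamma_C$ is the law of $C^{1/2}N$. We write $\|\cdot\|_p$ for the norm of $L^p(\gamma)$, $\langle\cdot,\cdot\rangle_\gamma$ for the inner product of $L^2(\gamma)$, $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\|C\|$ for the operator norm. Constants denoted by $c$ depend only on $d$. Given $\eps\in(0,1/2]$, we put $\ell=\log(1/\eps)$.

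\subsection{Metrics and test functions}

Let $\cB$ be the space of Borel functions with
\[
\|g\|_\cB=\sup_x\frac{|g(x)|}{1+|x|^4}<\infty .
\]
For a signed measure, put $\|\nu\|_w=\int(1+|x|^4)\,d|\nu|$. A class of functions is \emph{admissible} if it is bounded in $\cB$ and relatively compact in $L^2(\gamma)$. The following classes are admissible:
\begin{itemize}
\item the indicators of convex Borel sets, by Blaschke's selection theorem;
\item the $1$-Lipschitz functions vanishing at $0$, by the Arzel\`a--Ascoli theorem;
\item the functions $g(C^{1/2}\,\cdot)$, where $g\in\cB$ is fixed and $C$ ranges over a compact set of positive definite matrices, by continuity of $C\mapsto g(C^{1/2}\,\cdot)$ in $L^2(\gamma)$.
\end{itemize}

We denote the Wasserstein distances by $W_p$. The \emph{Brenier map} is the map that is optimal for $W_2$; see \cite{Vil09}. Peyre's inequality \cite[Theorem 1]{Pey18} states that, for probability measures,
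\begin{equation}\label{eq:peyre}
W_2(\nu,\nu')\le2\sup\Big\{\int\phi\,d(\nu'-\nu):\int|\nabla\phi|^2d\nu\le1\Big\}.
\end{equation}
The next estimate is known (see \cite{MBNW24}), and its proof is short.

\begin{lemma}\label{lem:stab}
Let $S=\nabla\Phi$, where $\Phi$ is smooth and $\frac12I\le\nabla^2\Phi\le\frac32I$. If $T$ is the Brenier map from $\gamma_C$ to $\nu$, then
$\|T-S\|_{L^2(\gamma_C)}\le\sqrt3\,W_2(S_\#\gamma_C,\nu)$.
\end{lemma}

\begin{proof}
The function $\Phi(y)+\Phi^*(z)-y\cdot z$ lies between $\frac13|z-S(y)|^2$ and $|z-S(y)|^2$. Among couplings of $\gamma_C$ and $\nu$, its integral is minimized by the coupling induced by $T$. Compare this with the coupling $(S^{-1}(z'),z)$, where $(z',z)$ is optimal for $S_\#\gamma_C$ and $\nu$.
\end{proof}

\subsection{Hermite polynomials and the transformation $V_C$}

Let $H_\alpha$ be the Hermite polynomials on $\R^d$, and let $e_\alpha=H_\alpha/\sqrt{\alpha!}$. Denote by $\Pi_k$ the projection onto those of degree $k$; the meaning of $\Pi_{\le k}$ and $\Pi_{>k}$ is then clear. Put $\delta\xi=x\cdot\xi-\dv\xi$ and $\cL=-\delta\nabla$, so that $\cL\Pi_k=-k\Pi_k$. We use Cram\'er's bound $|e_\alpha(x)|\le ce^{|x|^2/4}$, and the hypercontractive bound $\|u\|_4\le3^{k/2}\|u\|_2$ for polynomials of degree $k$. Define
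\[
|u|_{-1}^2=\sum_{k\ge1}\frac{\|\Pi_ku\|_2^2}{k},\qquad
\|u\|_\cK^2=\sum_{k\ge2}\frac k{k-1}\|\Pi_ku\|_2^2,
\]
and the ellipsoid
\[
\cK=\{u\in L^2(\gamma):\Pi_{\le1}u=0,\ \|u\|_\cK\le1\}.
\]
For centered $u$, the norm $|u|_{-1}$ is dual to $\|\nabla\phi\|_2$.

We need the following form of Talagrand's $L^1$--$L^2$ inequality \cite{Tal94}. For fixed $a>0$,
\begin{equation}\label{eq:interp}
\|u\|_2\le c\eps\ \text{ and }\ \|u\|_{4/3}\le c\eps^{1+a}\quad\Longrightarrow\quad|u|_{-1}\le c_a\,\eps/\sqrt\ell .
\end{equation}
To see this, use $\|\Pi_ku\|_2\le3^{k/2}\|u\|_{4/3}$ for $k\le a\ell$, and $1/k\le1/(a\ell)$ for the other $k$.

Let $C$ be positive definite, and choose orthonormal coordinates in which $C=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. For $u=\sum u_\alpha e_\alpha$ we set
\[
V_Cu(y)=\nabla_y\sum_{\alpha\ne0}\frac{u_\alpha}{\sigma_\alpha}\,e_\alpha(C^{-1/2}y),\qquad\sigma_\alpha=\sum_{i=1}^d\frac{\alpha_i}{\lambda_i}.
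\]
The series inverts the Ornstein--Uhlenbeck operator of $\gamma_C$, so $V_C$ does not depend on the coordinates. In particular $V_Iu=\nabla(-\cL)^{-1}u$. By orthogonality,
\begin{equation}\label{eq:Vnorm}
\|V_Cu\|^2_{L^2(\gamma_C)}=\sum_{\alpha\neq0}\frac{u_\alpha^2}{\sigma_\alpha}\le\|C\|\,|u|_{-1}^2 .
\end{equation}

\subsection{Operators from Malliavin calculus}

We use the notation of \cite{NP12}, and write $J_k$ for the projection onto the $k$th Wiener chaos. All vectors $F$ are centered and have components in $\mathbb D^{1,2}$. Given a positive definite matrix $C$, not necessarily the covariance of $F$, define
\[
\bar F=C^{-1/2}F,\qquad\Delta(F,C)=\big(\E|\Gamma(\bar F)-I|^2\big)^{1/2}.
\]
Here $\Gamma(\bar F)=C^{-1/2}\Gamma(F)C^{-1/2}$ and $\E\Gamma(F)=\Cov(F)$. For $C$ in a compact set of positive definite matrices, $\Delta(F,C)$ is therefore comparable to $\Delta_\Gamma(F)+|\Cov(F)-C|$. Thus both the fluctuating and the converging covariance cases of \cite{Cam13} are covered.

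Let $G\in\mathbb D^{1,2}$ be bounded, and let $u\in C^1(\R^d)$ be bounded with bounded gradient. Integration by parts gives the vector identity
\begin{equation}\label{eq:stein}
\E[G\,u(F)F]=\E[G\,\Gamma(F)\nabla u(F)]+\E[u(F)\Theta],\qquad\Theta_i=\langle DG,-DL^{-1}F_i\rangle_{\mathfrak H}.
\end{equation}

\subsection{Auxiliary estimates for the law of $F$}\label{sec:aux}

In this subsection $\Delta(F,I)\le\eps\le1/2$, the law of $F$ is $\mu$, and $A=\Gamma(F)-I$. We use F\"ollmer's process \cite{Fol85,Leh13}, which was applied to central limit theorems in \cite{EMZ20}.

Let $\beta$ be a standard Brownian bridge in $\R^d$, independent of $X$, and let $U_t=tF+\beta_t$. For $0<t<1$, the conditional law of $(U_r)_{r\le t}$ given $X$ has density $k_t(U_t,F)$ with respect to Wiener measure, where
\[
k_t(x,y)=(1-t)^{-d/2}\exp\Big(\frac{|y|^2}2-\frac{|y-x|^2}{2(1-t)}\Big).
\]
For an integrable functional $G$ of $X$, define the smooth functions
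\[
f_t(x)=\E k_t(x,F),\qquad[G]_t(x)=\frac{\E[Gk_t(x,F)]}{f_t(x)},\qquad v_t=\nabla\log f_t .
\]
Then $[G]_t(U_t)$ is the martingale $\E[G\mid U_r,\,r\le t]$, and $B_t=U_t-\int_0^tv_r(U_r)\,dr$ is a Brownian motion in the filtration of $U$. It\^o's formula gives $d[G]_t(U_t)=\nabla[G]_t(U_t)\,dB_t$. Hence, for $0\le s<1$,
\begin{equation}\label{eq:omega}
\omega_s(G):=\E\int_s^1|\nabla[G]_t(U_t)|^2dt\le\E|G|^2 .
\end{equation}
Observe that $yk_t-\nabla_yk_t=\nabla_xk_t$ and $\nabla_yk_t=xk_t-t\nabla_xk_t$. Applying \eqref{eq:stein} to $u=k_t(x,\cdot)$ and dividing by $f_t$, we get, for bounded $G\in\mathbb D^{1,2}$,
\begin{equation}\label{eq:key}
\nabla[G]_t+[G]_tv_t=[GA]_t(x-tv_t)-t\dv[GA]_t+[\Theta]_t .
\end{equation}
The divergence is taken row by row.

\begin{lemma}\label{lem:follmer}
Let $0\le s<1$, and let $\mu^s$ be the law of $sF+\sqrt{1-s^2}\,N$, with $N$ independent of $F$. There is a probability measure $\mu'$ such that
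\[
\dTV(\mu,\mu')\le64\eps^2,\qquad\Ent(\mu'\mid\mu^s)\le c\big((1-s)\eps^2+\omega_s(A)\big).
\]
Moreover, $\int_0^1|v_t(U_t)|^2dt\to0$ in probability as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $t$ and write $a=[A]_t$ and $v=v_t$. With $G=1$, identity \eqref{eq:key} gives
\begin{equation}\label{eq:v}
|v|\le\tfrac43\big(|a||x|+\sqrt d\,|\nabla a|\big)\quad\text{on }\{|a|\le1/4\}.
\end{equation}
Let $\vartheta=\min(|a|,\frac14-|a|)_+$. Then $\vartheta\le1/8$ and $|\nabla\vartheta|\le|\nabla a|$. The density of $U_t$ has logarithmic gradient $v-x/t$. Evaluate all functions at $U_t$ and integrate the field $\vartheta^2x$ by parts. Together with \eqref{eq:v}, this gives, for almost every $t$,
\begin{align*}
\E[\vartheta^2|U_t|^2]&=t\E\big[d\,\vartheta^2+2\vartheta\,U_t\cdot\nabla\vartheta+\vartheta^2\,U_t\cdot v\big]\\
&\le d\E|a|^2+\tfrac13\E[\vartheta^2|U_t|^2]+c\E\big[\vartheta|U_t||\nabla a|\big].
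\end{align*}
All terms are finite, so $\E[\vartheta^2|U_t|^2]\le c\E[|a|^2+|\nabla a|^2]$.

Put $\bar v_t=v_t(U_t)1_{\{|[A]_t(U_t)|\le1/8\}}$. Since $\vartheta=|a|$ on $\{|a|\le1/8\}$, \eqref{eq:v} yields
\[
\E\int_s^1|\bar v_t|^2dt\le c\big((1-s)\eps^2+\omega_s(A)\big).
\]
By Doob's inequality, $\bar v_t=v_t(U_t)$ for all $t$, outside an event of probability at most $64\eps^2$. This proves the last assertion.

Let $\mu'$ be the law of $U_s+B_1-B_s+\int_s^1\bar v_t\,dt$. This vector equals $F$ outside the same event. Without the drift term its law would be $\mu^s$. Girsanov's theorem therefore gives $\Ent(\mu'\mid\mu^s)\le\frac12\E\int_s^1|\bar v_t|^2dt$; see \cite[Proposition 1]{Leh13}, applied conditionally on the past at time $s$.
\end{proof}

\begin{lemma}\label{lem:dec}
We have $\mu=(1+q)\gamma+b$, where $|q|\le1$, the measure $b$ is nonnegative, and
\[
\|q\|_2\le c\eps,\qquad b(\R^d)\le c\eps^2,\qquad\|b\|_w\le c\eps^2\ell^2 .
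\]
In particular, $\mu(Q)\le2\gamma(Q)+c\eps^2$ for every Borel set $Q$.
\end{lemma}

\begin{proof}
Let $\mu=f\gamma+\mu_{\rm sing}$ be the Lebesgue decomposition. The squared Hellinger distance is bounded by $2\dTV$ and also by the relative entropy. Lemma \ref{lem:follmer} with $s=0$ and the triangle inequality thus give
\[
\|\sqrt f-1\|_2^2+\mu_{\rm sing}(\R^d)\le c\eps^2.
\]
Take $q=\min(f,2)-1$. The first two bounds follow from $|q|\le3|\sqrt f-1|$ and $(f-2)_+\le2(\sqrt f-1)^2$.

For the third bound, let $\zeta(x)=M\tanh((x_1-2\sqrt\ell)_+/M)$. Since $x_1\zeta^3\ge\zeta^4$, identity \eqref{eq:stein} with $G=1$ and $u=\zeta^3$ gives $\E\zeta(F)^4\le3\E[|\Gamma_{11}|\zeta(F)^2]$. By the Cauchy--Schwarz inequality,
\[
\E\zeta(F)^4\le9\E\big[\Gamma_{11}^21_{\{F_1>2\sqrt\ell\}}\big]\le18\big(\mu(x_1>2\sqrt\ell)+\eps^2\big)\le c\eps^2 .
\]
Let $M\to\infty$, and argue in the same way for each $\pm x_i$. Finally, use $x_i^4\le128\ell^2+8(|x_i|-2\sqrt\ell)_+^4$.
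\end{proof}

The measure $b$ may be singular and may lie far from the origin. The next lemma shows that it can nevertheless be spread out at small cost.

\begin{lemma}\label{lem:spread}
For $\eps$ small enough, depending on $d$, there is a measure $b'\le c\gamma$ with the same mass as $b$ such that $W_2^2(b,b')\le c\eps^2/\ell$.
\end{lemma}

\begin{proof}
Put $R=\sqrt\ell$.

\emph{Step 1.} Let $w\ge0$ be bounded and $1$-Lipschitz, and let it vanish on $\{|x|\le R\}$. We claim that
\begin{equation}\label{eq:tail}
\int w^2d\mu\le cR^{-2}\big(\mu(w>0)+\eps^2\big).
\end{equation}
Mollifying $(w-\eta)_+$ at scale $\eta$ and letting $\eta\to0$, we may assume that $w$ is smooth. As $w\le|x|$, the field $w^2x/|x|$ has gradient bounded by $cw$. Apply \eqref{eq:stein} with $G=1$ to its components and sum. This gives
\[
R\E w(F)^2\le c\E\big[|\Gamma(F)|\,w(F)\big],
\]
and \eqref{eq:tail} follows from the Cauchy--Schwarz inequality.

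\emph{Step 2.} We show that there is $K=K(d)\ge1$ such that every bounded $1$-Lipschitz function $w\ge0$ satisfies
\begin{equation}\label{eq:dual}
\int w^2db\le K\int w^2d\gamma+c\eps^2/\ell .
\end{equation}
Let $M=\max_{|x|\le R}w$. If $M\ge1/R$, then $w\ge M/2$ on a ball of radius $1/(2R)$ centered in $\{|x|\le R\}$. The Gaussian measure of this ball is at least $c^{-1}R^{-d}\eps^{1/2}\ge4\eps$. So in all cases $M^2\le R^{-2}+\eps^{-1}\int w^2d\gamma$, and
\[
(M+1/R)^2\,b(\R^d)\le c\int w^2d\gamma+c\eps^2/\ell .
\]
The function $\tilde w=(w-M-1/R)_+$ is covered by Step 1. Since $b\le\mu$, Lemma \ref{lem:dec} and Markov's inequality give
\[
\int\tilde w^2db\le cR^{-2}\big(\gamma(w>1/R)+\eps^2\big)\le c\int w^2d\gamma+c\eps^2/\ell .
\]
As $w\le M+1/R+\tilde w$, this proves \eqref{eq:dual}.

\emph{Step 3.} Add to $b$ an atom of mass $K-b(\R^d)$ at an extra point, from which transport is free. Transport the resulting measure optimally to $K\gamma$, and let $b'$ be the image of $b$. Apply Kantorovich duality \cite[Theorem 5.10]{Vil09}, normalizing the first potential to vanish at the extra point. The cost is then at most
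\[
\sup_\psi\Big(\int w_\psi^2\,db-K\int\psi\,d\gamma\Big),\qquad w_\psi(x)=\inf_y\big(\psi(y)+|x-y|^2\big)^{1/2},
\]
where $\psi\ge0$ is bounded and continuous. The function $w_\psi$ is $1$-Lipschitz and $w_\psi^2\le\psi$. Hence \eqref{eq:dual} concludes the proof.
\end{proof}

\section{Main results}\label{sec:main}

We begin with a non-asymptotic statement. Suppose that $\Delta(F,C)\le\eps\le1/2$. Let $\mu$ be the law of $\bar F$, and let $\mathbb B=\{|x|^2\le\ell\}$. Since $F$ need not have high moments, we use the truncated Gram--Charlier polynomial
\[
h_F=\sum_{|\alpha|\le\ell}\frac{\E[(H_\alpha1_{\mathbb B})(\bar F)]-\E[(H_\alpha1_{\mathbb B})(N)]}{\alpha!}\,H_\alpha .
\]

\begin{theorem}[Non-asymptotic expansions]\label{thm:uniform}
Let $C$ be any positive definite matrix, and suppose that $\Delta(F,C)\le\eps\le1/2$. Then $\|h_F\|_2\le c\eps$, and the following holds.
\begin{enumerate}[a)]
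\item For every $g\in\cB$,
\[
\big|\E g(\bar F)-\E[g(N)(1+h_F(N))]\big|\le c\eps\|\Pi_{>\ell}\,g\|_2+c\eps^{6/5}\|g\|_\cB .
\]
\item The Brenier map $T$ from $\gamma_C$ to the law of $F$ satisfies
\[
\|T-\id-V_Ch_F\|_{L^2(\gamma_C)}\le c\|C\|^{1/2}\frac{\eps}{\sqrt{\log(1/\eps)}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:dec} to $\bar F$. On $\mathbb B$ we have $|e_\alpha|\le c\eps^{-1/4}$. Thus $b$ contributes at most $c\eps^{7/4}$ to each of the $O(\ell^d)$ coefficients of $h_F$ in the basis $(e_\alpha)$, and
\[
q-h_F=q1_{\mathbb B^c}+\Pi_{>\ell}(q1_{\mathbb B})+r,\qquad\|r\|_2\le c\eps^{3/2}.
\]
In particular $\|h_F\|_2\le c\eps$. Since $\int_{\mathbb B^c}(1+|x|^4)^2d\gamma\le c\eps^{2/5}$ and $\|b\|_w\le c\eps^2\ell^2$, part a) follows from the Cauchy--Schwarz inequality. We also have $\|q1_{\mathbb B^c}\|_{4/3}\le c\eps^{11/10}$, so \eqref{eq:interp} gives
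\begin{equation}\label{eq:qh}
|q-h_F|_{-1}\le c\eps/\sqrt\ell .
\end{equation}

For b), rotate and rescale so that $C=\operatorname{diag}(\lambda_i)$ and $\|C\|=1$. We may assume that $\eps$ is small, since the left-hand side is always bounded by a constant.

\emph{Step 1: removing the singular part.} Take $b'$ from Lemma \ref{lem:spread}, and define the probability measure $\tilde\mu=(1+q)\gamma+b'=(1+\tilde q)\gamma$. The density of $b'$ is bounded by $c$ and has integral at most $c\eps^2$. By \eqref{eq:interp} and \eqref{eq:qh},
\begin{equation}\label{eq:step1}
\|\tilde q\|_2\le c\eps,\qquad W_2(\mu,\tilde\mu)+|\tilde q-h_F|_{-1}\le c\eps/\sqrt\ell .
\end{equation}

\emph{Step 2: a smooth displacement.} Write $\tilde q=\sum_{\alpha\ne0}a_\alpha e_\alpha$. Put $\rho^2=\ell/(8d)$ and $m=\lfloor\rho^2/20\rfloor$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
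\[
\phi(x)=\sum_{1\le|\alpha|\le m}\frac{a_\alpha}{\sigma_\alpha}\,e_\alpha(x)\prod_{i:\,\alpha_i\ge1}\chi(x_i/\rho),\qquad\xi_i=\lambda_i^{-1}\partial_i\phi .
\]
Only indices with $\alpha_i\ge1$ contribute to $\xi_i$, and for these $\lambda_i\sigma_\alpha\ge1$. Likewise, $\sqrt{\lambda_i\lambda_j}\,\sigma_\alpha\ge1$ for all indices contributing to $\partial_{ij}\phi$. This makes the following estimates uniform in $C$.

By Cram\'er's bound, each of the cut-off functions $e_\alpha$, together with its first three derivatives, is bounded by $c\ell^ce^{d\rho^2}=c\ell^c\eps^{-1/8}$. Moreover, $\xi_i$ vanishes when $|x_i|>2\rho$. Hence, for small $\eps$,
\begin{equation}\label{eq:sup}
|\xi|+|x\cdot\xi|+|\nabla\xi|+|\nabla\delta\xi|+|C^{-1/2}\nabla^2\phi\,C^{-1/2}|\le\eps^{3/4}.
\end{equation}
Let $S(y)=y+C^{1/2}\xi(C^{-1/2}y)$. This is the gradient of $|y|^2/2+\phi(C^{-1/2}y)$, so Lemma \ref{lem:stab} applies to it.

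Without the cutoffs, we would have $\delta\xi=\Pi_{\le m}\tilde q$ and $S-\id=V_C\Pi_{\le m}\tilde q$. In the variable $x$, the errors are supported outside $[-\rho,\rho]^d$, a set of Gaussian measure at most $ce^{-\rho^2/2}$. By H\"older's inequality and hypercontractivity, their $L^2$ norms are at most
\[
c\eps\,\ell^c\,3^{m/2}e^{-\rho^2/8}\le c\eps/\sqrt\ell .
\]
Also $|\Pi_{>m}\tilde q|_{-1}\le c\eps/\sqrt\ell$. Using \eqref{eq:Vnorm}, we conclude that
\begin{equation}\label{eq:step2}
|\delta\xi-\tilde q|_{-1}+\|S-\id-V_C\tilde q\|_{L^2(\gamma_C)}\le c\eps/\sqrt\ell .
\end{equation}

\emph{Step 3: comparison.} By \eqref{eq:sup}, $\id+\xi$ is a diffeomorphism. The density $f_\nu$ of $\nu=(\id+\xi)_\#\gamma$ with respect to $\gamma$ satisfies
\[
f_\nu(x+\xi(x))=\frac{\exp(x\cdot\xi+|\xi|^2/2)}{\det(I+\nabla\xi)}=1+\delta\xi(x)+O(\eps^{3/2}).
\]
Using \eqref{eq:sup} again, we get $\|f_\nu-1-\delta\xi\|_\infty\le c\eps^{3/2}$ and $f_\nu\ge1/2$. So \eqref{eq:peyre} and \eqref{eq:step2} give
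\[
W_2(\nu,\tilde\mu)\le2\sqrt2\,|f_\nu-1-\tilde q|_{-1}\le c\eps/\sqrt\ell .
\]
The contraction $C^{1/2}$ maps $\nu$ to $S_\#\gamma_C$ and maps $\mu$ to the law of $F$. By \eqref{eq:step1} and Lemma \ref{lem:stab}, it follows that $\|T-S\|_{L^2(\gamma_C)}\le c\eps/\sqrt\ell$. Combining this with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:Vnorm} proves b).
\end{proof}

From now on, we consider vectors $F_n$, positive definite matrices $C_n$ and positive numbers $\eps_n$ such that
\begin{equation}\label{eq:standing}
\Delta(F_n,C_n)\le\eps_n\to0 .
\end{equation}
We write $\bar F_n=C_n^{-1/2}F_n$ and $Z_n=C_n^{1/2}N$. The law of $\bar F_n$ is $\mu_n$, and $T_n$ is the Brenier map from the law of $Z_n$ to that of $F_n$. Finally, we put
\[
Y_n=\big(\Gamma(\bar F_n)-I\big)/\eps_n .
\]
We have $\E|Y_n|^2\le1$, and $\mu_n\to\gamma$ by Lemma \ref{lem:dec}. Hence every subsequence has a further subsequence along which $(\bar F_n,Y_n)$ converges in law. The convergence assumed in the next theorem therefore only selects a subsequence.

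\begin{theorem}[Exact asymptotics]\label{thm:limit}
Assume \eqref{eq:standing}, and let $(\bar F_n,Y_n)$ converge in law to some $(N,Y)$. Then
\begin{equation}\label{eq:h}
h=\sum_{|\alpha|\ge2}\frac{\E\langle Y,\nabla^2H_\alpha(N)\rangle}{|\alpha|\,\alpha!}\,H_\alpha
\end{equation}
defines an element of $\cK$, and the following holds.
\begin{enumerate}[a)]
\item For every $g\in\cB$, and uniformly on every admissible class,
\[
\frac{\E g(\bar F_n)-\E g(N)}{\eps_n}\to\E[g(N)h(N)].
\]
\item $\|T_n-\id-\eps_nV_{C_n}h\|_{L^2(\gamma_{C_n})}=o(\eps_n\|C_n\|^{1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mu_n=(1+q_n)\gamma+b_n$ as in Lemma \ref{lem:dec}. The sequence $q_n/\eps_n$ is bounded in $L^2(\gamma)$. Let $h'$ be one of its weak limit points. It is centered, because $\int q_n\,d\gamma=-b_n(\R^d)$. For $\phi\in C_c^\infty$, \eqref{eq:stein} gives
\begin{equation}\label{eq:Lphi}
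-\E\cL\phi(\bar F_n)=\eps_n\E\langle Y_n,\nabla^2\phi(\bar F_n)\rangle .
\end{equation}
Since $(Y_n)$ is uniformly integrable, we may divide by $\eps_n$ and pass to the limit:
\begin{equation}\label{eq:weak}
-\langle h',\cL\phi\rangle_\gamma=\E\langle Y,\nabla^2\phi(N)\rangle .
\end{equation}
As $\E|Y|^2\le1$, a cutoff argument extends \eqref{eq:weak} to polynomials. Taking $\phi=H_\alpha$ shows that $h'=h$. Hence $q_n/\eps_n\to h$ weakly.

Next take $\phi=\sum_{k=2}^m\Pi_kh/(k-1)$. Then both $-\langle h,\cL\phi\rangle_\gamma$ and $\|\nabla^2\phi\|_2^2$ equal $\|\Pi_{\le m}h\|_\cK^2$. By \eqref{eq:weak} and the Cauchy--Schwarz inequality, $h\in\cK$.

Weak convergence is uniform on relatively compact sets, and $\|b_n\|_w=o(\eps_n)$. This proves a). Weak convergence in $L^2(\gamma)$ also implies convergence in $|\cdot|_{-1}$. So \eqref{eq:qh} gives $|h_{F_n}/\eps_n-h|_{-1}\to0$, and b) follows from Theorem \ref{thm:uniform}b) and \eqref{eq:Vnorm}.
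\end{proof}

We now determine when the correction is given by the one-term Edgeworth polynomial
\[
p_n=\sum_{2\le|\alpha|\le3}\frac{\E H_\alpha(\bar F_n)}{\alpha!}\,H_\alpha .
\]
For smooth $g$, Gaussian integration by parts identifies $\E[g(Z_n)(1+p_n(N))]$ with the third-order Edgeworth expansion used in \cite{Cam13}. When $C_n=\Cov(F_n)$, it is the right-hand side of \eqref{eq:campese} without the remainder.

\begin{theorem}[One-term Edgeworth expansions]\label{thm:iff}
Under \eqref{eq:standing}, the following are equivalent.
\begin{enumerate}[(i)]
\item For every unit vector $\theta$, and every bounded continuous $\psi\colon\R\to\R$ with $\E\psi(N_1)=\E[N_1\psi(N_1)]=0$,
\[
\E\big[(\Gamma(\theta\cdot\bar F_n)-1)\,\psi(\theta\cdot\bar F_n)\big]=o(\eps_n).
\]
\item $\E g(\bar F_n)=\E[g(N)(1+p_n(N))]+o(\eps_n)$ for every $g\in C_c^\infty$.
\item The expansion in (ii) holds for all $g\in\cB$, uniformly on admissible classes.
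\item The Brenier map from $\gamma$ to $\mu_n$ equals $\id+V_Ip_n+o(\eps_n)$ in $L^2(\gamma)$.
\end{enumerate}
If $\sup_n\E|\bar F_n|^k<\infty$ for all $k$, they are also equivalent to
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item Each joint cumulant $\kappa_\alpha(\bar F_n)$ with $|\alpha|\ge4$ is $o(\eps_n)$.
\end{enumerate}
Conditions (i)--(iv) hold under Campese's hypothesis. More precisely, they hold if $(C_n)$ stays in a compact set of positive definite matrices and, for each $(i,j)$, either $\Var\Gamma_{ij}(F_n)=o(\eps_n^2)$ or $(F_n,\widetilde\Gamma_{ij}(F_n))$ is ACN.
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that Theorem \ref{thm:limit} applies. We show that each condition is then equivalent to $\Pi_{>3}h=0$.

Part a) of that theorem with $g=H_\alpha$ gives $p_n/\eps_n\to\Pi_{\le3}h$. This settles (ii) and (iii). Part b), applied to $\bar F_n$ and the matrix $I$, settles (iv).

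In the limit, (i) reads $\E[\theta^TY\theta\,\psi(\theta\cdot N)]=0$. The functions $\psi$ allowed in (i) are dense in the orthogonal complement of the affine functions. On the other hand, \eqref{eq:weak} gives
\[
\E[h(N)H_k(\theta\cdot N)]=(k-1)\E[\theta^TY\theta\,H_{k-2}(\theta\cdot N)].
\]
So (i) says that the left-hand side vanishes for all $\theta$ and all $k\ge4$. The functions $H_k(\theta\cdot x)$ span the range of $\Pi_k$, which settles (i).

If all moments are bounded, \eqref{eq:Lphi} extends to $\phi=H_\alpha$, and uniform integrability gives $\E H_\alpha(\bar F_n)/\eps_n\to\langle h,H_\alpha\rangle_\gamma$ for $\alpha\neq0$. As formal power series,
\[
\sum_{\alpha\ne0}\kappa_\alpha(\bar F_n)\frac{t^\alpha}{\alpha!}-\frac{|t|^2}2=\log\sum_\alpha\E H_\alpha(\bar F_n)\frac{t^\alpha}{\alpha!}.
\]
Hence $\kappa_\alpha(\bar F_n)=\E H_\alpha(\bar F_n)+O(\eps_n^2)$ for $|\alpha|\ge3$. This settles (v).

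Finally, assume Campese's hypothesis, and pass to a subsequence along which $C_n\to C$. Each entry of $C^{1/2}YC^{1/2}$ is then jointly Gaussian with $N$. Therefore $\E[Y\mid N]$ is affine in $N$, and the terms of \eqref{eq:h} with $|\alpha|\ge4$ vanish.
\end{proof}

\begin{corollary}[Exact constants]\label{cor:const}
Assume \eqref{eq:standing}, and let $(C_n)$ be bounded.
\begin{enumerate}[a)]
\item Let $\mathcal G$ be the class defining the convex distance, the Kolmogorov distance or $W_1$. In the setting of Theorem \ref{thm:limit},
\begin{align*}
\sup_{g\in\mathcal G}|\E g(F_n)-\E g(Z_n)|&=\eps_n\sup_{g\in\mathcal G}|\E[g(Z_n)h(N)]|+o(\eps_n),\\
W_2(F_n,Z_n)&=\eps_n\|V_{C_n}h\|_{L^2(\gamma_{C_n})}+o(\eps_n).
\end{align*}
\item Let $C_n=\Cov(F_n)$, and assume condition (i). Let $\lambda_i$ be the eigenvalues of $C_n$, and let $\kappa_{ijk}$ be the third moments of $F_n$ in a corresponding orthonormal eigenbasis. Then
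\[
W_2(F_n,Z_n)=\Big(\frac16\sum_{i,j,k=1}^d\frac{\kappa_{ijk}^2}{\lambda_i\lambda_j+\lambda_j\lambda_k+\lambda_k\lambda_i}\Big)^{1/2}+o(\eps_n).
\]
\item If $\Cov(F_n)=I$ and $0<\Delta_\Gamma(F_n)\to0$, then
\[
\limsup_n\frac{W_2(F_n,N)}{\Delta_\Gamma(F_n)}\le\frac{\sqrt2}3,
\]
and this constant is attained.
\end{enumerate}
\end{corollary}

\begin{proof}
Part a) is Theorem \ref{thm:limit}. For b), along subsequences we may replace $\eps_nh$ by $p_n$, and then use \eqref{eq:Vnorm}. In c), every limit $h$ satisfies $\Pi_2h=0$. Hence
\[
|h|_{-1}^2\le\max_{k\ge3}\frac{k-1}{k^2}\,\|h\|_\cK^2\le\frac29 .
\]
By Proposition \ref{prop:all}a) below, equality is attained with a cubic $h$.
\end{proof}

\begin{remark}
If the covariances degenerate, $\Delta$ can be much larger than $\Delta_\Gamma$. For indicators this is unavoidable: when $F_n=F/n$, the quantity $\Delta_\Gamma(F_n)$ tends to zero while the convex distance stays constant.

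For smooth $g$, formula \eqref{eq:campese} is recovered for all bounded covariances, singular or not. Adding $\eta$ times an independent standard Gaussian vector to $F_n$ leaves $\Gamma-\Cov$ unchanged and preserves ACN. So Theorem \ref{thm:iff} gives \eqref{eq:campese} for $g_\eta=\E g(\cdot+\eta N)$. Both $\E g(F_n)-\E g(Z_n)$ and the third-order term are bounded by $c\Delta_\Gamma(F_n)\|\nabla^2g\|_\infty$, by \cite[Theorem 3.1]{Cam13} and Gaussian integration by parts respectively. Hence we may let $\eta\to0$.
\end{remark}

\section{The case of tight chaos expansions}\label{sec:tv}

We say that $(Y_n)$ has \emph{tight chaos expansions} if
\begin{equation}\label{eq:tight}
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{k>m}\E|J_kY_n|^2=0 .
\end{equation}
This is automatic when the components of $F_n$ lie in a fixed finite sum of Wiener chaoses. It also holds when $(Y_n)$ converges in $L^2$ or is bounded in $\mathbb D^{1,2}$.

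\begin{theorem}[Exact asymptotics in total variation]\label{thm:tv}
In the setting of Theorem \ref{thm:limit}, assume \eqref{eq:tight}. Then
\[
\big\|\mu_n-(1+\eps_nh)\gamma\big\|_w=o(\eps_n),\qquad\frac{\dTV(F_n,Z_n)}{\eps_n}\to\frac12\E|h(N)| .
\]
Consequently, under \eqref{eq:standing} and \eqref{eq:tight}, condition (i) of Theorem \ref{thm:iff} is equivalent to $\|\mu_n-(1+p_n)\gamma\|_w=o(\eps_n)$.
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec:aux} for $\bar F_n$, so that $A=\eps_nY_n$. The main point is to show that
\begin{equation}\label{eq:equi}
\lim_{s\to1}\limsup_{n\to\infty}\omega_s(Y_n)=0 .
\end{equation}
Truncate an entry of $\sum_{k\le m}J_kY_n$ at the levels $\pm K$. The result $G=G_n$ satisfies $|G|\le K$ and $\E\|DG\|_{\mathfrak H}^2\le m$. By hypercontractivity, the truncation error is at most $3^m/K$ in $L^2$. In view of \eqref{eq:omega} and \eqref{eq:tight}, it suffices to prove \eqref{eq:equi} with $G_n$ in place of $Y_n$, for fixed $m$ and $K$.

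Identity \eqref{eq:key}, evaluated at $U_t$, gives
\[
|\nabla[G]_t|\le K|v_t|+|[GA]_t|\,(|U_t|+|v_t|)+\sqrt d\,|\nabla[GA]_t|+|[\Theta]_t| .
\]
By Lemma \ref{lem:follmer}, Doob's inequality and \eqref{eq:omega}, the three quantities
\[
\int_0^1|v_t|^2dt,\qquad\sup_t|[GA]_t|,\qquad\int_0^1|\nabla[GA]_t|^2dt
\]
tend to zero in probability as $n\to\infty$. The variables $\sup_t|U_t|$ are tight. So are the variables $\sup_t|[\Theta]_t|$, because $\E|\Theta|\le c\sqrt m$. Therefore
\[
\int_s^1|\nabla[G]_t|^2dt\le o_P(1)+2(1-s)\sup_t|[\Theta]_t|^2 .
\]
The left-hand side is the quadratic variation of a martingale bounded by $K$, so it is bounded in $L^2$ uniformly in $n$ and $s$. Taking expectations proves \eqref{eq:equi}.

Lemma \ref{lem:follmer} and Pinsker's inequality now give
\[
\lim_{s\to1}\limsup_{n\to\infty}\dTV(\mu_n,\mu_n^s)/\eps_n=0 .
\]
For $s<1$, the operator $M_sg(x)=\E g(sx+\sqrt{1-s^2}\,N)$ is compact and self-adjoint on $L^2(\gamma)$. So the class $\{M_sg:|g|\le1\}$ is admissible, and Theorem \ref{thm:limit} shows that $(\mu_n^s-\gamma)/\eps_n\to(M_sh)\gamma$ in total variation. Letting $s\to1$, we obtain $(\mu_n-\gamma)/\eps_n\to h\gamma$ in total variation.

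It follows that $q_n/\eps_n\to h$ in $L^1(\gamma)$. This sequence is bounded in $L^2(\gamma)$, so it also converges in $L^{4/3}(\gamma)$. H\"older's inequality and $\|b_n\|_w=o(\eps_n)$ give the convergence in $\|\cdot\|_w$. The last assertion follows along subsequences, as in Theorem \ref{thm:iff}.
\end{proof}

\section{Examples}\label{sec:ex}

Here $N=(X(h_1),\dots,X(h_d))$, where the $h_i\in\mathfrak H$ are orthonormal.

\subsection{Perturbations of a Gaussian vector}

Let $\xi\colon\R^d\to\R^d$ be smooth and centered, with derivatives of polynomial growth. Let $\mu_\eta$ be the law of $F^\eta=N+\eta\xi(N)$. As $\eta\to0$,
\begin{equation}\label{eq:pert}
\frac{\Gamma(F^\eta)-I}\eta\to Y_\xi(N)\ \text{ in }L^2,\qquad\Big\|\frac{\mu_\eta-\gamma}\eta-(\delta\xi)\gamma\Big\|_w\to0,
\end{equation}
where $(Y_\xi)_{ij}=\partial_i\xi_j+\partial_j(-\cL)^{-1}\xi_i$. The first limit follows from the bilinearity of $\Gamma$. The second follows from Theorem \ref{thm:tv}, the limit being identified by Taylor's formula for test functions in $C_c^\infty$.

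\begin{proposition}\label{prop:all}\hfill
\begin{enumerate}[a)]
\item Every $h\in\cK$ occurs in Theorem \ref{thm:limit} with $C_n=I$ and $\eps_n=\Delta(F_n,I)$. If $\Pi_2h=0$, one can also arrange that $\Cov(F_n)=I$.
\item Let $\mathcal G$ be bounded in $\cB$ but not admissible. Then there is a sequence satisfying the conditions of Theorem \ref{thm:iff} whose expansion is not uniform on $\mathcal G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a polynomial with $\Pi_{\le1}u=0$, and let $\xi=V_Iu$. Then $\delta\xi=u$ and $Y_\xi=\sum_k\nabla^2\Pi_ku/(k-1)$, so that $\|Y_\xi\|_2=\|u\|_\cK$. Consider a sequence $(u_n)$ of such polynomials with $\|u_n\|_\cK=1$. By \eqref{eq:pert}, we can choose $\eta_n\to0$ so fast that $F_n=N+\eta_nV_Iu_n(N)$ and $\eps_n=\Delta(F_n,I)$ satisfy
\[
\|(\mu_n-\gamma)/\eps_n-u_n\gamma\|_w\to0 .
\]

For a), take $u_n=\Pi_{\le n}h+t_nH_{n+1}(x_1)$, with $t_n$ chosen so that $\|u_n\|_\cK=1$. Then $u_n\to h$ weakly, and it remains to pass to a subsequence. If $\Pi_2u=0$, then $\Cov(F^\eta)=I+O(\eta^2)$, so standardizing $F^\eta$ does not affect \eqref{eq:pert}.

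For b), there are $g_n\in\mathcal G$ converging weakly to some $g$, with $\|g_n-g\|_2\ge a>0$. Approximate $g_n-g$ up to $o(1)$ by polynomials orthogonal to those of degree at most three, and normalize them to obtain $u_n$. Then $u_n\to0$ weakly, so condition (ii) holds with $p_n=o(\eps_n)$. On the other hand, $\liminf\langle u_n,g_n\rangle_\gamma\ge a/\sqrt2$.
\end{proof}

Condition (i) is strictly weaker than ACN. For the scalar variable $F=\sqrt{1-2\eta^2}\,N_1+\eta H_2(N_2)$ we have $\Gamma(F)-1=2\eta^2H_2(N_2)$. As $\eta\to0$, the limit $Y$ is not Gaussian, but it is independent of the limit of $F$.

\subsection{ACN does not give the expansion in total variation}

Let $d=1$, and let $\Phi$ be the standard normal distribution function. Consider the even $1$-periodic function equal to $\Phi^{-1}(2|x|)$ on $(-\frac12,\frac12)$. Under the uniform law it is standard normal. Let $\Psi_n$ be the odd primitive of its $n$th Fourier sum, and put $\xi_n(x)=\Psi_n(k_nx)/k_n$.

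As $k\to\infty$, the variable $kN$ modulo $1$ becomes uniform and independent of $N$. So we can choose $k_n$ such that $\|\xi_n\|_\infty\to0$, $\|\xi_n'\|_2\to1$, and $(N,\xi_n'(N))$ converges in law to a standard Gaussian pair. Then $Y_{\xi_n}-\xi_n'$ and $\delta\xi_n+\xi_n'$ tend to zero in $L^2(\gamma)$.

Let $F_n=N+\eta_n\xi_n(N)$, with $\eta_n\to0$ fast enough. By \eqref{eq:pert}, $\Var F_n=1+o(\eta_n)$, $\Delta_\Gamma(F_n)\sim\eta_n$, and $(F_n,\widetilde\Gamma(F_n))$ is ACN. The third moment of $F_n$ vanishes by symmetry, so the one-term correction is zero. Nevertheless, again by \eqref{eq:pert},
\[
\dTV(F_n,Z_n)\sim\Delta_\Gamma(F_n)/\sqrt{2\pi}.
\]

\subsection{Sharpness of the remainder and of the exponents}

Let $d=C=1$ and $F=T(N)$, where $T(x)=x+\operatorname{sgn}(x)(|x|-r)_+$ and $r\to\infty$. Put $\pi_r=P(|N|>r)$. With $(P_t)$ the Ornstein--Uhlenbeck semigroup,
\[
\Gamma(F)=T'(N)\int_0^\infty e^{-t}P_tT'(N)\,dt,\qquad T'=1+1_{\{|x|>r\}}.
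\]
Hence $\eps=\Delta(F,1)$ lies between $\sqrt{\pi_r}$ and $3\sqrt{\pi_r}$, and $\ell\sim r^2/4$. The laws of $F$ and $N$ coincide on $[-r,r]$, so $h_F=0$ for large $r$. The map $T$ is increasing and hence optimal, and
\[
W_p(F,N)=\|T-\id\|_p\asymp\pi_r^{1/p}/r\asymp\eps^{2/p}/\sqrt\ell .
\]
For $p=2$, this shows that the remainder in Theorem \ref{thm:uniform}b) is optimal. For $p>2$, it shows that $W_p$ is not even $O(\Delta)$.

The growth exponent $4$ in $\cB$ is optimal too. For $a>4$, the function $\xi(x)=xe^{x^2/(2a)}$ belongs to $\mathbb D^{1,4}$. So $F=N+\eta\xi(N)$ has $\Delta(F,1)=O(\eta)$, whereas $\E|F|^a=\infty$.

\subsection{The Breuer--Major theorem}

Let $(G_k)_{k\in\mathbb Z}$ be a stationary sequence of jointly Gaussian standard variables, with summable covariance function $r$. Let $\varphi\colon\R\to\R^d$ be centered, with components in $\mathbb D^{1,4}$. Put
\[
F_n=n^{-1/2}\sum_{k=1}^n\varphi(G_k),
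\]
and suppose that $C_n=\Cov(F_n)$ has an invertible limit. We check that Theorem \ref{thm:iff}, Corollary \ref{cor:const}b) and Theorem \ref{thm:tv} apply, with $\eps_n$ a constant multiple of $n^{-1/2}$. The use of Gebelein's inequality follows \cite{NPY19}.

Let $\psi_i=\int_0^\infty e^{-t}P_t\varphi_i'\,dt$, and put $\Lambda_m(x,y)=\psi_i(x)\varphi_j'(y)-\E[\psi_i(G_0)\varphi_j'(G_m)]$. Then
\[
\sqrt n\,\big(\Gamma_{ij}(F_n)-C_{n,ij}\big)=\sum_{m\in\mathbb Z}r(m)S_{n,m}(\Lambda_m),
\]
where $S_{n,m}(\Lambda)=n^{-1/2}\sum_{1\le k,\,k+m\le n}\Lambda(G_k,G_{k+m})$.

Since $\sup_{m\ne0}|r(m)|<1$, the maximal correlation between the linear spans of $(G_0,G_m)$ and $(G_k,G_{k+m})$ is at most a constant times $|r(k)|+|r(k-m)|+|r(k+m)|$. By Gebelein's inequality, this correlation also bounds that of arbitrary square-integrable functions of the two pairs. For centered $\Lambda$ we therefore get
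\[
\E S_{n,m}(\Lambda)^2\le K\E\Lambda(G_0,G_m)^2,
\]
with $K$ depending only on $r$. The variables $\Lambda_m(G_0,G_m)$ are bounded in $L^2$, so the series above converges in $L^2$ uniformly in $n$. This gives \eqref{eq:standing}. The same inequality, applied to the tails of the chaos expansion of $\Lambda_m$, gives \eqref{eq:tight}.

Finally, $F_n$ and any finite family of the $S_{n,m}(\Lambda_m)$ are jointly asymptotically normal, by the Breuer--Major theorem for vectors \cite[Theorem 4]{Arc94}. So every limit $(N,Y)$ is Gaussian, and condition (i) holds.

\end{document}
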